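\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bm}{\mathbf m}

\title[Homogeneous bundles at singular parameters]
{Homogeneous holomorphic vector bundles over bounded symmetric domains at singular values of the parameter}
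\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homogeneous holomorphic vector bundles, holomorphic induction, intertwining operators, Casimir operator}
\subjclass[2020]{Primary 22E46, 32M15; Secondary 17B10}

\begin{document}

\begin{abstract}
Kor\'anyi and Misra intertwined a homogeneous Hermitian holomorphic vector bundle over a bounded symmetric domain with the direct sum of its irreducible factors, assuming that a certain parameter is regular. We treat every bundle at every value of the parameter. A constant coefficient differential operator always brings the group action to a normal form, which differs from the direct sum by a term given by a residue. This term vanishes, and the bundle is intertwined with the direct sum, if and only if one explicit matrix on the fibre is diagonalizable. For each domain we find the largest possible order of a pole of the intertwining operator; it never exceeds the rank. For the unit ball in $\C^n$ we decompose and classify all the representations that occur.
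\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\cD$ be an irreducible bounded symmetric domain of rank $r$, and let $\tilde G$ be the universal cover of its connected automorphism group. A $\tilde G$-homogeneous Hermitian holomorphic vector bundle over $\cD$ has a filtration with irreducible factors. Tensoring with line bundles places it in a family with a parameter $\lambda$. Kor\'anyi and Misra \cite[Theorems 2.4 and 2.5]{KM1} constructed a differential operator $\Gamma$ that maps the sections of the direct sum of the factors equivariantly onto the sections of the bundle. They assumed an arithmetic condition $(\#)$, later removed in \cite{KM2}, and the regularity of $\lambda$, which is still assumed in \cite{KM2}. For the disc the construction goes back to \cite{KM}, and related operators are studied in \cite{MU}.

Section 2 removes the hypothesis on $\lambda$. Theorem \ref{normal} gives, for every bundle and every $\lambda$, an explicit invertible operator that transforms the action into a normal form. Theorem \ref{criterion} deduces a necessary and sufficient condition for the existence of any intertwiner with the direct sum. In Section 3 we show that the poles of $\Gamma$ have order at most $r$ or $\lceil r/2\rceil$, according to the parity of the root multiplicity, and that this bound is attained on every domain. In Section 4 we classify the representations on the spaces of sections when $\cD$ is a ball. We do not classify them in higher rank, and we show that in general that problem is wild.

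Several ideas come from earlier work. Constructing intertwiners at generic parameters by diagonalizing the Casimir operator is the method of Duval, Lecomte and Ovsienko \cite{DLO}, developed for general bundles by \v Cap and Sou\v cek \cite{CS}. We therefore regard Proposition \ref{generic} as essentially known. For the special bundles that arise in equivariant quantization, singular parameters have been studied in \cite{Co,Mi}. In particular Michel \cite{Mi} characterizes existence together with uniqueness, and decides existence alone for operators on densities in the conformal case. Our factorization of $\Gamma$, and the fact that a residue determines the polar factor, are modelled on the Birkhoff decomposition of Connes and Kreimer \cite{CK}. The complexes in Section 4 are those used by Ottaviani and Rubei \cite{OR} to compute cohomology on the compact dual.

\section{Holomorphic vector bundles}

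We work in the setting of \cite[Section 1]{KM1}. Thus $\fg^\C=\fp^++\fk^\C+\fp^-$, and $\cD\subset\fp^+\cong\C^n$ is in its Harish-Chandra realization. Let $H$ be the central element of $\fk^\C$ that acts by $\pm1$ on $\fp^\pm$. Let $\langle\cdot,\cdot\rangle$ be the Killing form divided by $2n$, so that $\langle H,H\rangle=1$. For $\lambda\in\C$, the character $\chi_\lambda$ of $\fk^\C+\fp^-$ is $\lambda\langle H,\cdot\rangle$.

We choose a Cartan subalgebra in $\fk$ and an ordering in which the roots of $\fp^+$ are positive, and write $\delta$ for half the sum of the positive roots. Let $\beta_1,\dots,\beta_r$ be Harish-Chandra's strongly orthogonal roots. Choose root vectors $X_i\in\fp^+$ such that, with $Y_i=\bar X_i$, the coroot of $\beta_i$ is $H_i=[X_i,Y_i]$. We put
\[
Y^\circ=Y_1+\dots+Y_r .
\]
Every element of $\fp^-$ is $K$-conjugate to a combination of the $Y_i$, and $\exp(\sum\C H_i)$ rescales the $Y_i$ independently. Hence the $K^\C$-orbit of $Y^\circ$ is dense in $\fp^-$.

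Throughout, $(\rho,V)$ is a finite dimensional representation of $\fk^\C+\fp^-$ with
\[
V=V_0\oplus\dots\oplus V_m,\qquad \rho(H)=-j\ \text{ on }V_j .
\]
Its restrictions to $\fk^\C$ and $\fp^-$ are $\rho^0$ and $\rho^-$, and $\rho^-(Y)V_j\subset V_{j+1}$. We make no other assumption on $\rho$. Every indecomposable homogeneous Hermitian holomorphic vector bundle is induced by some $\rho_\lambda=\chi_\lambda\otimes\rho$ with $\lambda$ real \cite{KM1}; we allow complex $\lambda$ as well.

In the canonical trivialization the sections form the space $\Hol(\cD,V)$, and $\tilde G$ acts by
\[
\big(U^\rho_\lambda(g)f\big)(z)=\rho_\lambda\big(\tilde b(g^{-1},z)\big)^{-1}f(g^{-1}\cdot z),
\qquad g\exp z=\exp(g\cdot z)\,\tilde b(g,z),
\]
where $\tilde b(g,z)\in\tilde K^\C P^-$. Replacing $\rho^-$ by $0$ gives the action $U^0_\lambda$ on the direct sum of the irreducible factors. (The two bundles are called $\mathbb E^y$ and $\mathbb E^0$ in \cite{KM1}.) Differentiating, and expanding $\Ad(\exp(-z))$, we get for $X\in\fp^+$, $Z\in\fk^\C$, $Y\in\fp^-$
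\begin{equation}\label{inf}
\begin{gathered}
U^\rho_\lambda(X)=-D_X,\qquad U^\rho_\lambda(Z)=\rho_\lambda(Z)-D_{[Z,z]},\\
U^\rho_\lambda(Y)=\rho^-(Y)+\rho_\lambda([Y,z])-\tfrac12D_{[z,[z,Y]]},
\end{gathered}
\end{equation}
where $D$ denotes the directional derivative. In particular
\begin{equation}\label{ell}
U^\rho_{\lambda+t}=U^\rho_\lambda+t\ell,\qquad
\ell(X)=0,\quad \ell(Z)=\langle H,Z\rangle,\quad \ell(Y)=-\langle Y,z\rangle .
\end{equation}
Since $\tilde G$ is connected, a continuous operator intertwines two such actions of $\tilde G$ if and only if it intertwines the actions of $\fg^\C$. Two actions are \emph{equivalent} if there is a continuous bijective intertwiner.

A \emph{type} of $V$ is an irreducible representation $\kappa$ of $\fk^\C$ occurring in $\rho^0$. Its isotypic subspace $V_\kappa=M_\kappa\otimes W_\kappa$, with $W_\kappa$ irreducible, lies in one $V_j$, and we write $j=j(\kappa)$. Let $P_\kappa$ be the projection onto $V_\kappa$. We call $P_{\kappa'}TP_\kappa$ the $(\kappa',\kappa)$ block of an operator $T$. Let $\mu_\kappa(\lambda)$ be the highest weight of $\chi_\lambda\otimes\kappa$. Two types are \emph{linked at $\lambda$} if their weights $\mu_\kappa(\lambda)+\delta$ are conjugate under the Weyl group of $\fg^\C$.

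Let $\omega_\kappa$ be the value on $\kappa$ of the Casimir element $\Omega_{\rm ss}$ of $\fk_{\rm ss}$, formed with $\langle\cdot,\cdot\rangle$. With $j=j(\kappa)$ we define
\begin{equation}\label{C}
\begin{gathered}
c_\kappa(\lambda)=j\lambda-\tfrac12\big(j(j-n)+\omega_\kappa\big),\\
C_\lambda=\sum_\kappa c_\kappa(\lambda)P_\kappa,\qquad J=\sum_\kappa j(\kappa)P_\kappa .
\end{gathered}
\end{equation}
Thus $C_{\lambda+t}=C_\lambda+tJ$.

We identify a constant coefficient differential operator $T$ with its symbol, the polynomial map on $\fp^-$ given by $T(e^{\langle\xi,z\rangle}v)=e^{\langle\xi,z\rangle}T(\xi)v$. Then
\begin{equation}\label{comm}
[T,\langle Y,z\rangle]=\partial_YT\qquad(Y\in\fp^-).
\end{equation}
Let $\cA$ be the algebra of those $T$ that commute with $\tilde K$, that is, of the $\tilde K$-equivariant polynomial maps $\fp^-\to\End V$. Equivariance under $H$ shows that the part $T_d$ of degree $d$ maps $V_j$ into $V_{j+d}$, so $[J,T_d]=d\,T_d$. Hence $\cA$ is finite dimensional, the elements without constant term form a nilpotent ideal $\cN$, and $1+\cN$ is a group.

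For $S\in\cN$ we define
\begin{equation}\label{pi}
\pi^S_\lambda=U^0_\lambda\ \text{ on }\fp^++\fk^\C,\qquad
\pi^S_\lambda(Y)=U^0_\lambda(Y)+\partial_YS\quad(Y\in\fp^-).
\end{equation}
The linear map $\rho^-$ belongs to $\cN$, and $U^\rho_\lambda=\pi^{\rho^-}_\lambda$ by \eqref{inf}.

\begin{lem}\label{casimir}
In $U^0_\lambda$, the center of the enveloping algebra acts on $\Hol(\cD,V_\kappa)$ by the infinitesimal character with parameter $\mu_\kappa(\lambda)+\delta$. If $\pi^S_\lambda$ is a representation, the Casimir element $\Omega$ of $\fg^\C$ acts in it by
\[
\lambda(\lambda+n)-2\big(C_\lambda+[J,S]\big).
\]
In particular $U^\rho_\lambda(\Omega)=\lambda(\lambda+n)-2(C_\lambda+\rho^-)$.
\end{lem}

\begin{proof}
A central element acts on $\Hol(\cD,W_\kappa)$ as a differential operator commuting with $\fp^+$ and $\fk^\C$. So it lies in the algebra $\cA$ of $W_\kappa$, which is $\C$. The scalar is found on the constant function whose value is a highest weight vector of $W_\kappa$; this function is a highest weight vector for $\fg^\C$.

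With dual bases $e_\beta$ of $\fp^+$ and $e_{-\beta}$ of $\fp^-$ we have $\sum[e_\beta,e_{-\beta}]=nH$, and so
\[
\Omega=2\sum e_{-\beta}e_\beta+nH+H^2+\Omega_{\rm ss}.
\]
On the constants in $V_\kappa$ this gives $n(\lambda-j)+(\lambda-j)^2+\omega_\kappa=\lambda(\lambda+n)-2c_\kappa(\lambda)$. Passing from $U^0_\lambda$ to $\pi^S_\lambda$ adds the operator with symbol $-2\sum\langle\xi,e_\beta\rangle\,\partial_{e_{-\beta}}S(\xi)$. By Euler's identity this is $-2[J,S]$.
\end{proof}

\begin{lem}\label{const}
Let $T:\Hol(\cD,V)\to\Hol(\cD,V')$ be a continuous linear map intertwining $U^\rho_\lambda$ and $U^{\rho'}_{\lambda'}$ on $\fp^++\fk^\C$. Then $T$ is a constant coefficient differential operator with equivariant symbol. If $T$ is bijective, then $T(0)$ is an isomorphism of $\tilde K$-modules.
\end{lem}

\begin{proof}
The map $f\mapsto(Tf)(0)$ intertwines $U^\rho_\lambda(H)$ with the matrix $\rho'_{\lambda'}(H)$, so it kills all homogeneous polynomials of large degree. Polynomials are dense, so this map is a finite combination of derivatives at $0$. The first claim follows because $T$ commutes with all $D_X$. For the second, apply the first to $T^{-1}$, which is continuous by the open mapping theorem.
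\end{proof}

\section{The main results about vector bundles}

We call $\lambda$ \emph{generic} if $c_\kappa(\lambda)\ne c_{\kappa'}(\lambda)$ whenever $j(\kappa)\neq j(\kappa')$. This excludes finitely many values. We define a rational function of $\lambda$, with values in $1+\cN$, by
\begin{equation}\label{Gamma}
\Gamma_\lambda(\xi)=\sum_{d\ge0}\ \sum_{\kappa_0,\dots,\kappa_d}
\frac{P_{\kappa_d}\,\rho^-(\xi)\,P_{\kappa_{d-1}}\cdots P_{\kappa_1}\,\rho^-(\xi)\,P_{\kappa_0}}
{\prod_{i=1}^d\big(c_{\kappa_0}(\lambda)-c_{\kappa_i}(\lambda)\big)} .
\end{equation}
The inner sum is over the chains of types with $j(\kappa_i)=j(\kappa_0)+i$.

\begin{prop}\label{generic}
For generic $\lambda$, $\Gamma_\lambda$ is the only element of $1+\cN$ satisfying $U^\rho_\lambda(g)\Gamma_\lambda=\Gamma_\lambda U^0_\lambda(g)$ for all $g\in\tilde G$.
\end{prop}

\begin{proof}
By Lemma \ref{casimir}, an intertwiner $T\in1+\cN$ satisfies $(C_\lambda+\rho^-)T=TC_\lambda$. This equation says that
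\[
(c_\kappa-c_{\kappa'})P_{\kappa'}T_dP_\kappa=P_{\kappa'}\rho^-T_{d-1}P_\kappa\qquad(d\geq 1),
\]
and its only solution is \eqref{Gamma}. Conversely, $U^\rho_\lambda(g)$ commutes with $C_\lambda+\rho^-$, so $\Gamma_\lambda^{-1}U^\rho_\lambda(g)\Gamma_\lambda-U^0_\lambda(g)$ commutes with $C_\lambda$. This difference maps $\Hol(\cD,V_j)$ into $\Hol(\cD,V_{j+1}+\dots+V_m)$ for each $j$. Since $\lambda$ is generic, it is zero.
\end{proof}

By uniqueness, \eqref{Gamma} agrees for generic $\lambda$ with the operator of \cite{KM1} whenever the latter is defined. A zero of a denominator need not be a pole of the sum, because different chains can cancel; see Remark \ref{example}.

Now let $\lambda\in\C$ be arbitrary. There is a unique factorization
\begin{equation}\label{birk}
\Gamma_{\lambda+t}=L(t)F(t)
\end{equation}
in which $L(t)\in1+\cN$ is rational and has no pole at $t=0$, and $F(t)\in1+t^{-1}\cN[t^{-1}]$. Indeed, in degree $d\ge1$ the equation reads
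\begin{equation}\label{rec}
L_d(t)+F_d(t)=(\Gamma_{\lambda+t})_d-\sum_{0<i<d}L_i(t)F_{d-i}(t),
\end{equation}
so $F_d$ is the principal part of the right side at $t=0$ and $L_d$ is the remainder. We define the \emph{residue} $R=R_\lambda\in\cN$ by
\[
F(t)=1-t^{-1}R+O(t^{-2})\qquad(t\to\infty).
\]

\begin{lem}\label{link}
The $(\kappa',\kappa)$ block of $F(t)$ is zero unless $\kappa$ and $\kappa'$ are linked at $\lambda$. In particular $F(t)$ and $R$ commute with $C_\lambda$.
\end{lem}

\begin{proof}
Suppose not, and let $d$ be the least degree in which $F$ has a non-zero block $(\kappa',\kappa)$ between unlinked types. By Harish-Chandra's theorem on infinitesimal characters there is a central element $\zeta$ whose action $\zeta^0(t)=\sum_\sigma\zeta_\sigma(t)P_\sigma$ in $U^0_{\lambda+t}$ satisfies $\zeta_\kappa(0)\ne\zeta_{\kappa'}(0)$. For small $t\neq0$, Proposition \ref{generic} gives
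\[
F(t)\zeta^0(t)F(t)^{-1}=L(t)^{-1}U^\rho_{\lambda+t}(\zeta)L(t),
\]
and the right side is holomorphic at $t=0$. The part of degree $d$ of the left side is $[F_d,\zeta^0]$ plus a sum of products of $\zeta^0$ and the $F_i$ with $i<d$. These products have no block between unlinked types. Hence $(\zeta_\kappa(t)-\zeta_{\kappa'}(t))P_{\kappa'}F_d(t)P_\kappa$ is holomorphic at $0$, and so is $P_{\kappa'}F_d(t)P_\kappa$. The latter lies in $t^{-1}\cN[t^{-1}]$, so it vanishes, a contradiction.

The last statement holds because $\Omega$ takes the same value on linked types.
\end{proof}

\begin{thm}\label{normal}
For every $\rho$ and every $\lambda\in\C$, the invertible constant coefficient differential operator $L(0)$ satisfies
\[
L(0)^{-1}\,U^\rho_\lambda(X)\,L(0)=
\begin{cases}
U^0_\lambda(X)&\text{if }X\in\fp^++\fk^\C,\\
U^0_\lambda(X)+\partial_XR&\text{if }X\in\fp^-.
\end{cases}
\]
The residue $R$ has non-zero blocks only between types linked at $\lambda$. More precisely:
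\begin{enumerate}
\item[(a)] $L(t)^{-1}U^\rho_{\lambda+t}L(t)=\pi^R_{\lambda+t}$ for all $t$ near $0$.
\item[(b)] $(L,R)$ is the only pair satisfying {\rm(a)} in which $L$ is a holomorphic germ with values in $1+\cN$ and $R\in\cN$ commutes with $C_\lambda$.
\item[(c)] With $N=[J,R]$ we have $t[J,F(t)]=-NF(t)$. Hence $R$ determines $F$.
\end{enumerate}
\end{thm}

\begin{proof}
For small $t\ne0$ and $X\in\fg^\C$, Proposition \ref{generic} and \eqref{ell} give
\[
L(t)^{-1}U^\rho_{\lambda+t}(X)L(t)=F(t)\big(U^0_\lambda(X)+t\ell(X)\big)F(t)^{-1}.
\]
The right side is a Laurent polynomial in $t$, of the form
\[
t\ell(X)+U^0_\lambda(X)-[R,\ell(X)]+(\text{negative powers of }t).
\]
The left side is holomorphic at $t=0$, so the negative powers are absent. By \eqref{ell} and \eqref{comm}, $-[R,\ell(X)]$ is zero for $X\in\fp^++\fk^\C$ and is $\partial_XR$ for $X\in\fp^-$. This proves (a). Together with Lemma \ref{link} it proves the first two assertions.

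We have also shown that $F(t)U^0_{\lambda+t}F(t)^{-1}=\pi^R_{\lambda+t}$. Applying this to $\Omega$ gives $F(C_\lambda+tJ)=(C_\lambda+tJ+N)F$. Since $F$ commutes with $C_\lambda$, this is the equation in (c). In degree $d$ it reads $td\,F_d=-\sum_{i\ge1}N_iF_{d-i}$, which determines $F$.

For (b), let $(L',R')$ be a second pair, and put $S=L'^{-1}L$ and $N'=[J,R']$. Then
\[
S(t)(C_\lambda+tJ+N)=(C_\lambda+tJ+N')S(t).
\]
Assume that $S_i=0$ and $N_i=N'_i$ for $0<i<d$. In degree $d$ we obtain
\[
\big(c_\kappa(\lambda)-c_{\kappa'}(\lambda)-td\big)P_{\kappa'}S_d(t)P_\kappa=P_{\kappa'}(N'_d-N_d)P_\kappa .
\]
If $c_\kappa(\lambda)\ne c_{\kappa'}(\lambda)$, the right side is zero because $N$ and $N'$ commute with $C_\lambda$. Otherwise we see that it is zero by putting $t=0$. So $N_d'=N_d$ and $S_d=0$. By induction $R'=R$ and $L'=L$.
\end{proof}

\begin{thm}\label{criterion}
For every $\rho$ and every $\lambda\in\C$ the following are equivalent.
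\begin{enumerate}
\item[(i)] $U^\rho_\lambda$ is equivalent to the action on the sections of a direct sum of irreducible homogeneous bundles.
\item[(ii)] Some operator in $1+\cN$ intertwines $U^0_\lambda$ with $U^\rho_\lambda$.
\item[(iii)] The rational function \eqref{Gamma} has no pole at $\lambda$.
\item[(iv)] $R_\lambda=0$.
\item[(v)] The endomorphism $C_\lambda+\rho^-(Y^\circ)$ of $V$ is diagonalizable.
\end{enumerate}
When they hold, the value $\Gamma_\lambda$ is an operator as in {\rm(ii)}.
\end{thm}

\begin{proof}
If (iv) holds, then $F=1$ by Theorem \ref{normal}(c), and this is (iii). If (iii) holds, then $F=1$, $R=0$ and $L(0)=\Gamma_\lambda$. So Theorem \ref{normal} gives (ii) and the last statement. Clearly (ii) implies (i).

Assume (i). By Lemma \ref{casimir}, $U^\rho_\lambda(\Omega)$ is annihilated by a polynomial with simple roots. The same is then true of its symbol at $Y^\circ$, and (v) follows.

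Assume (v). By Theorem \ref{normal} and Lemma \ref{casimir},
\begin{equation}\label{jordan}
L(0)^{-1}(C_\lambda+\rho^-)L(0)=C_\lambda+N .
\end{equation}
So the matrix $C_\lambda+N(Y^\circ)$ is diagonalizable. Here $C_\lambda$ is diagonal, $N(Y^\circ)$ is nilpotent, and the two commute. Therefore $N(Y^\circ)=0$. By equivariance $N$ vanishes on the dense orbit of $Y^\circ$, so $N=0$. Since $N_d=d\,R_d$, we get (iv).
\end{proof}

Following \cite{KM1}, we call $\rho$ \emph{filiform} if each $V_j$ is irreducible under $\fk^\C$ and $\rho^-(\fp^-)V_{j-1}=V_j$ for $1\le j\le m$. In this case there is no cancellation, and the regularity hypothesis of \cite[Theorem 2.4]{KM1} turns out to be necessary.

\begin{cor}
If $\rho$ is filiform, the conditions of Theorem \ref{criterion} hold if and only if $\lambda$ is generic.
\end{cor}

\begin{proof}
For $k<l$, the block of \eqref{Gamma} from $V_k$ to $V_l$ consists of one term. Its numerator is $\rho^-(\xi)^{l-k}|_{V_k}$. This is not identically zero, by polarization, because the $\rho^-(Y)$ commute and $V_k$ generates $V_l$. So every zero of a denominator is a pole.
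\end{proof}

\begin{rem}
Theorem \ref{normal} also covers indecomposable homogeneous bundles that have no invariant Hermitian structure. If $H$ does not act semisimply on the fibre, its nilpotent part $\varepsilon$ commutes with $\fk^\C+\fp^-$, and the inducing representation has the form $\rho_{\lambda+\varepsilon}$. Since $\varepsilon$ commutes with all the operators in Theorem \ref{normal}(a), it may be substituted for $t$ in that identity of power series. If $\varepsilon\neq0$, then (i) of Theorem \ref{criterion} fails, because $H$ is not diagonalizable on the polynomial sections.
\end{rem}

\section{The order of the poles}

A term of \eqref{Gamma} has up to $m$ factors in its denominator, and $m$ is arbitrary. We show that the order of a pole of the sum is bounded in terms of $\cD$ alone. (For the related filtrations of a single generalized Verma module, see \cite{CIS}.) Let $p$ be the genus of $\cD$, and let $a$ be the multiplicity of the restricted roots $\frac12(\beta_i\pm\beta_j)$. Put
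\[
r_0=r\ \text{ if $a$ is even},\qquad r_0=\lceil r/2\rceil\ \text{ if $a$ is odd}.
\]
For the ball $r_0=1$. We have $\chi_\lambda(H_i)=p\lambda/n$, and we write $\nu=-p\lambda/n$.

We use two known results. The first is due to Harish-Chandra \cite{HC}. For real $\lambda\ll0$, the $W_\kappa$-valued polynomials are the $\tilde K$-finite vectors of an irreducible unitary representation of $\tilde G$ on a Hilbert space of sections. It is square integrable modulo the center. Its formal degree is a constant multiple of $\prod_{\beta>0}\langle\mu_\kappa(\lambda)+\delta,\beta\rangle$, hence a polynomial $d_\kappa(\lambda)$. Different types give inequivalent representations.

The second is due to Faraut and Kor\'anyi \cite{FK}. The polynomials on $\fp^+$ decompose under $K$ into inequivalent irreducible spaces $\cP_\bm$, indexed by integers $m_1\ge\dots\ge m_r\ge0$. Let $K_\bm$ be the Fischer reproducing kernel of $\cP_\bm$. Let $h(z,w)$ be the generic norm, so that $h(z,z)=\prod(1-u_i^2)$ at $z=\sum u_iX_i$ with $u_i$ real. With Euler's gamma function $\Gamma_{\rm E}$, put
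\[
\mathsf G(\nu;\bm)=\prod_{j=1}^r\Gamma_{\rm E}\big(\nu+m_j-\tfrac{j-1}2a\big),\qquad
(\nu)_\bm=\frac{\mathsf G(\nu;\bm)}{\mathsf G(\nu;0)} .
\]
Then
\begin{gather}
h(z,w)^{-\nu}=\sum_\bm(\nu)_\bm K_\bm(z,w),\label{FK1}\\
\int_\cD K_\bm(z,z)\,h(z,z)^{\nu-p}\,dz={\rm const}\cdot\dim\cP_\bm\,
\frac{\mathsf G(\nu-\frac nr;0)}{\mathsf G(\nu;\bm)}\qquad(\nu>p-1).\label{FK2}
\end{gather}
At most $r_0$ of the numbers $\nu-\frac{j-1}2a$ can be integers. So the poles of $\mathsf G(\nu;0)$ have order at most $r_0$. Also, $1/\mathsf G(\nu;\bm)$ is entire.

\begin{lem}\label{proj}
The poles of $\Pi_\kappa(\lambda)=\Gamma_\lambda P_\kappa\Gamma_\lambda^{-1}$ have order at most $r_0$.
\end{lem}

\begin{proof}
Fix an irreducible representation $\tau$ of $\tilde K$. Let $\cP^\tau$ and $\cP^\tau_\kappa$ be the spaces of polynomials, with values in $V$ and in $W_\kappa$ respectively, on which $\tilde K$ acts by a multiple of $\chi_\lambda\otimes\tau$. They are finite dimensional and independent of $\lambda$. A non-zero element of $\cA$ is non-zero on some $\cP^\tau$, so it is enough to bound the poles of $\Pi_\kappa(\lambda)|_{\cP^\tau}$.

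Let $\Phi(g)$ be the compression of $U^\rho_\lambda(g)$ to $\cP^\tau$ along the other $\tilde K$-types. Let $\Theta(g)$ be the corresponding compression to $\cP^\tau_\kappa$ of the action on $\Hol(\cD,W_\kappa)$. Take $\lambda\ll0$ real and generic. Proposition \ref{generic} and the Schur orthogonality relations give
\begin{equation}\label{schur}
\Pi_\kappa(\lambda)|_{\cP^\tau}=d_\kappa(\lambda)\int\tr\Theta(g^{-1})\,\Phi(g)\,dg .
\end{equation}
The integral is over $\tilde G$ modulo its center. This makes sense because the center lies in $\tilde K$, and so acts by the same character on both spaces.

The integrand is a partial trace of the operator $\Xi(g)=\Theta(g^{-1})^{\rm t}\otimes\Phi(g)$ on $(\cP_\kappa^\tau)^*\otimes\cP^\tau$. If $\sigma$ is the representation of $\tilde K$ on this space, then $\Xi(kgk')=\sigma(k)\Xi(g)\sigma(k')$. The representation $\sigma$ does not depend on $\lambda$. Let $I$ be the equivariant projection onto its invariants. By invariance of Haar measure we may replace $\Xi$ by $\Psi=I\,\Xi\,I$. This function is bi-invariant under $\tilde K$, so it is a $K$-invariant function of $z=g\cdot0$.

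We compute $\Psi$ at $g_s=\exp\sum s_i(X_i+Y_i)$. Put $u_i=\tanh s_i$ and $x_i=1-u_i^2=\cosh^{-2}s_i$, so that $g_s\cdot0=\sum u_iX_i$. For small $s$, a computation in $SL(2)$ gives
\[
g_s=\exp\Big(\sum u_iY_i\Big)\exp\Big(\sum(\log\cosh s_i)H_i\Big)\exp\Big(\sum u_iX_i\Big).
\]
By \eqref{inf}, each $X_i$ raises the eigenvalue of $H$ on polynomials by one, each $Y_i$ lowers it by one, and the $X_i$ act locally nilpotently. So the entry of $\Phi(g_s)$ from a vector of weight $\omega$ to a vector of weight $\omega'$ is a finite sum of terms
\[
(\text{polynomial in }\lambda)\cdot\prod_iu_i^{q_i+q_i'}(\cosh s_i)^{\omega(H_i)+2q_i},
\qquad \omega'-\omega=\sum(q_i-q_i')\beta_i,
\]
with integers $q_i,q_i'\ge0$. By analyticity this holds for all $s$. The numbers $k_i=q_i-q_i'$ are determined by $\omega'-\omega$. Hence the entry is $\prod u_i^{|k_i|}x_i^{-\omega(H_i)/2}$ times a Laurent polynomial in $x$ with coefficients polynomial in $\lambda$. The same applies to $\Theta$.

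The invariants of $\sigma$ have weight zero. So $\Psi(g_s)$ involves only products of an entry of $\Phi(g_s)$ from $\omega$ to $\omega'$ with an entry of $\Theta(g_{-s})$ from $\omega'$ to $\omega$. Since $\omega'(H_i)=\omega(H_i)+2k_i$, such a product is $\prod x_i^{-\omega(H_i)}$ times a Laurent polynomial of the same kind.

The $H_i$ are conjugate under the Weyl group of $\fk$, and the weights of $\tau$ are congruent modulo the root lattice. So all the numbers $-\omega(H_i)$, for $\omega$ a weight of $\chi_\lambda\otimes\tau$, lie in one class $\nu+\nu_0+\mathbb Z$ with $\nu_0$ independent of $\lambda$. Lowering $\nu_0$ by an integer if necessary, we get
\[
\Psi(g_s)=(x_1\cdots x_r)^{\nu+\nu_0}\,Q(\lambda,x)
\]
with $Q$ a matrix polynomial. It is symmetric in $x$, because permutations of the $s_i$ are realized by $K$.

By Chevalley's restriction theorem, a symmetric polynomial in the $u_i^2$ extends to a $K$-invariant polynomial in $z$ and $\bar z$. By Schur's lemma this is a linear combination of the $K_\bm(z,z)$. Therefore $\Psi$ is a finite sum
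\[
\Psi=h(z,z)^{\nu+\nu_0}\sum_\bm A_\bm(\lambda)K_\bm(z,z)
\]
with matrix polynomials $A_\bm$. The invariant measure on $\cD$ is $h(z,z)^{-p}dz$. So \eqref{schur} and \eqref{FK2} show that $\Pi_\kappa(\lambda)|_{\cP^\tau}$ equals $\mathsf G(\nu+\nu_0-\frac nr;0)$ times an entire function of $\lambda$, for $\lambda\ll0$. Both sides are meromorphic, so they agree for all $\lambda$.
\end{proof}

\begin{thm}\label{order}
For every $\rho$, all poles of $\Gamma_\lambda$ have order at most $r_0$, and for every $\lambda$ the Jordan blocks of $C_\lambda+\rho^-(Y^\circ)$ have size at most $r_0+1$. On every $\cD$ there is a $\rho$ for which $\Gamma_\lambda$ has a pole of order exactly $r_0$.
\end{thm}

\begin{proof}
We have $P_\kappa\Gamma_\lambda^{-1}P_\kappa=P_\kappa$, so $\Gamma_\lambda=\sum_\kappa\Pi_\kappa(\lambda)P_\kappa$. The first claim now follows from Lemma \ref{proj}.

Let $f(x)=\prod(x-c)^{r_0+1}$, the product being over the distinct eigenvalues $c$ of $C_\lambda$. For small $t\neq0$,
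\[
f(C_{\lambda+t}+\rho^-)=\sum_\kappa f\big(c_\kappa(\lambda)+tj(\kappa)\big)\,\Pi_\kappa(\lambda+t)=O(t).
\]
Hence $f(C_\lambda+\rho^-)=0$, which gives the second claim.

For the last claim, take an integer $M>(r-1)a/2$. Let $V=\bigoplus_{j\le rM}S^j(\fp^-)$, with $\rho^-$ given by multiplication, truncated in degree $rM$. For generic $\lambda$ and a polynomial $f$ with values in $V_0=\C$, put $\varphi(f)=(\Gamma_\lambda f)(0)$. By Proposition \ref{generic} and \eqref{inf}, $\varphi$ is $\tilde K$-equivariant and $\varphi(U^0_\lambda(Y)f)=\rho^-(Y)\varphi(f)$. So $\varphi(U^0_\lambda(Y)^k1)=Y^k$ for $k\le rM$.

The multiplier of the line bundle gives $\sum_kU^0_\lambda(Y)^k1/k!=h(z,\bar Y)^{-\nu}$ for small $Y$. By \eqref{FK1}, for $k=m_1+\dots+m_r\le rM$, the vector
\[
(\nu)_\bm\,\varphi\big(K_\bm(\cdot,\bar Y)\big)
\]
is therefore the component of type $\bm$ of $Y^k/k!$. This component does not depend on $\lambda$. It is non-zero for some $Y$, since the powers $Y^k$ span $S^k(\fp^-)$. For $\bm=(M,\dots,M)$ the polynomial $(\nu)_\bm$ vanishes to order $r_0$ at $\nu=0$. So $\Gamma_\lambda$ has a pole of order at least $r_0$ at $\lambda=0$.
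\end{proof}

\section{The case of the unit ball}

Let $\cD$ be the unit ball in $\C^n$, $n\ge1$, so that $\fg^\C=\mathfrak{sl}(n+1,\C)$. We fix $\lambda$ and label each type by
\[
x=\mu_\kappa(\lambda)+\delta=(x_0;x_1,\dots,x_n).
\]
The coordinates have sum zero, and $x_k-x_{k+1}$ is a positive integer for $1\le k<n$. The weights of $\fp^-$ are $\epsilon_k-\epsilon_0$, and the Weyl group permutes all $n+1$ coordinates. By Lemma \ref{casimir}, $c_\kappa(\lambda)$ is a non-constant affine function of $\sum x_k^2$.

By Pieri's rule, $S^d(\fp^-)\otimes W_x$ is multiplicity free. It contains $W_{x'}$ exactly when $x'_0=x_0-d$, all $x'_k-x_k$ are integers, and
\begin{equation}\label{pieri}
x_1'\ge x_1>x_2'\ge x_2>\dots>x_n'\ge x_n .
\end{equation}
For a sequence $b=(b_0>b_1>\dots>b_n)$ with sum zero and integer differences, put
\[
b^i=(b_i;\,b_0,\dots,b_{i-1},b_{i+1},\dots,b_n)\quad(0\le i\le n),\qquad d_i=b_{i-1}-b_i\quad(1\le i\le n).
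\]

\begin{lem}\label{string}
Let $d\ge1$. The type $x'$ is linked to $x$ and occurs in $S^d(\fp^-)\otimes W_x$ if and only if $x=b^{i-1}$, $x'=b^i$ and $d=d_i$ for some $b$ and $i$.
\end{lem}

\begin{proof}
The pair $b^{i-1},b^i$ is linked and satisfies \eqref{pieri}. Conversely, let $x'$ be a permutation of $x$ occurring in $S^d(\fp^-)\otimes W_x$. Since $x'_0\neq x_0$, we have $x_0'=x_i$ for some $i\ge1$. So $x'_1,\dots,x'_n$ are the numbers $x_1,\dots,x_n$ with $x_i$ replaced by $x_0=x_i+d$. By \eqref{pieri}, $x_k'$ is the only one of these numbers in the interval $[x_k,x_{k-1})$, where for $k=1$ the interval is $[x_1,\infty)$. Hence $x'_k=x_k$ for $k\ne0,i$, and $x_i'=x_0$. Take for $b$ the decreasing rearrangement of $x$.
\end{proof}

Up to a factor there is thus a unique non-zero equivariant polynomial map $q_{b,i}:\fp^-\to\Hom(W_{b^{i-1}},W_{b^i})$, and its degree is $d_i$. We fix it and define linear maps $y_{b,i}:M_{b^{i-1}}\to M_{b^i}$ by
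\[
P_{b^i}\,\rho^-(\xi)^{d_i}\,P_{b^{i-1}}=y_{b,i}\otimes q_{b,i}(\xi).
\]
Here $M_x=0$ if $x$ does not occur, and we put $y_{b,0}=0$ and $y_{b,n+1}=0$. We write $U_{b,i}$ for the action \eqref{pi} on $\Hol(\cD,W_{b^{i-1}}\oplus W_{b^i})$ with $S=q_{b,i}$.

\begin{thm}\label{ball}
For the unit ball in $\C^n$, for every $\rho$ and every $\lambda$, we have $y_{b,i+1}y_{b,i}=0$. A constant coefficient differential operator makes $U^\rho_\lambda$ equivalent to the direct sum of
\begin{enumerate}
\item[(a)] $\rank y_{b,i}$ copies of $U_{b,i}$, for each $b$ and $i$;
\item[(b)] $\dim(\ker y_{b,i+1}/\operatorname{im}y_{b,i})$ copies of the action on the irreducible bundle of type $b^i$, for each $b$ and $i$;
\item[(c)] $\dim M_x$ copies of the action on the irreducible bundle of type $x$, for each remaining type $x$.
\end{enumerate}
These summands are indecomposable. The numbers $\dim M_x$ and $\rank y_{b,i}$ form a complete set of invariants of $U^\rho_\lambda$ under equivalence. In particular, $U^\rho_\lambda$ is equivalent to $U^0_\lambda$ if and only if all $y_{b,i}$ are zero.
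\end{thm}

\begin{proof}
The subspace $\rho^-(S^{d_i}(\fp^-))V_{b^{i-1}}$ is $\tilde K$-invariant, so it contains its own component of type $b^i$, which is $(\operatorname{im}y_{b,i})\otimes W_{b^i}$. By Lemma \ref{string}, the type $b^{i+1}$ does not occur in $S(\fp^-)\otimes W_{b^{i-1}}$. Hence $y_{b,i+1}y_{b,i}=0$.

By Lemmas \ref{link} and \ref{string}, the only blocks of $F-1$ that can be non-zero are the $(b^i,b^{i-1})$. For such a block the sum in \eqref{rec} contributes nothing, since no block of $F-1$ starting at $b^{i-1}$ has degree less than $d_i$. So this block of $F$ is the principal part of the same block of $\Gamma_{\lambda+t}$.

Along a chain contributing to \eqref{Gamma}, the coordinates $x_1,\dots,x_n$ can only increase. So the only chain from $b^{i-1}$ to $b^i$ is $b^{i-1}+s(\epsilon_i-\epsilon_0)$, $0\le s\le d_i$, and its numerator is $y_{b,i}\otimes q_{b,i}$. Along it, $\sum x_k^2$ differs from its initial value by $2s(s-d_i)$. Hence only the last factor of the denominator vanishes at $t=0$, and that factor is $-d_it$. It follows that
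\[
R=\sum_{b,i}\gamma_{b,i}\;y_{b,i}\otimes q_{b,i}
\]
with non-zero constants $\gamma_{b,i}$.

Every complex $M_{b^0}\to\dots\to M_{b^n}$ of vector spaces is a direct sum of copies of $\C\xrightarrow{\,1\,}\C$ and of one-dimensional complexes. Applying this to the maps $\gamma_{b,i}y_{b,i}$ splits $\pi^R_\lambda$ as stated, and Theorem \ref{normal} transfers the splitting to $U^\rho_\lambda$. In particular, equal invariants give equivalent actions.

Now let $T$ be a continuous intertwiner between two normal forms, with residues $R$ and $R'$. By Lemma \ref{const} it has an equivariant polynomial symbol, whose diagonal blocks $T_x\otimes1$ are constant. It intertwines the Casimir operators, hence also their nilpotent parts, so $TN=N'T$. The only block of $N$ starting at $b^{i-1}$, and the only block of $N'$ ending at $b^i$, is $(b^i,b^{i-1})$. Therefore
\begin{equation}\label{square}
T_{b^i}\,y_{b,i}=y'_{b,i}\,T_{b^{i-1}} .
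\end{equation}
If $T$ is bijective, then all $T_x$ are invertible by Lemma \ref{const}. So the dimensions and the ranks agree.

Finally, let $T$ be a continuous idempotent commuting with $U_{b,i}$. By \eqref{square}, $T(0)$ is a scalar, so it is $0$ or $1$. Then $T$ or $1-T$ is a nilpotent idempotent, hence zero. For an irreducible bundle $\cA=\C$, and there is nothing to prove.
\end{proof}

\begin{rem}\label{example}
Let $n=2$, and let $W$ be two-dimensional, of type $x$ with $x_1=x_2+2$. Let $V$ be the quotient of $S(\fp^-)\otimes W$ with the four types
\[
x,\qquad x+(-1;1,0),\qquad x+(-1;0,1),\qquad x+(-2;1,1).
\]
Choose $\lambda$ so that $x_0-x_2=\frac52$. The first and last types then have the same $\sum x_k^2$, so individual terms of \eqref{Gamma} have poles. But no type has the form $b^i$, since $x_0-x_2\notin\mathbb Z$. By Theorems \ref{ball} and \ref{criterion} the poles cancel and the intertwiner exists. Thus, outside the filiform case, the non-vanishing of the denominators is not necessary.

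By \cite[Proposition 2.7]{KM1}, neither chain from the first type to the last is filiform, although the first type generates the last. So this $\rho$ is not among the representations described before \cite[Theorem 2.5]{KM1}, where products along such chains are required to vanish.
\end{rem}

In higher rank one cannot in general expect a list like that of Theorem \ref{ball}.

\begin{prop}
For $\fg=\mathfrak{su}(k,l)$ with $k,l\ge5$, the classification of the actions $U^\rho_\lambda$ up to equivalence contains the classification of the systems of linear maps $y_i:M_0\to M_i$, $1\le i\le5$, up to isomorphism. The latter is the wild five subspace problem, in its dual form.
\end{prop}

\begin{proof}
By Kostant \cite{Ko}, the irreducible components of $\bigwedge\fp^-$ have highest weights of the form $w\delta-\delta$, so they are all linked. They are indexed by the partitions in a $k\times l$ rectangle. Let $W_0$ correspond to $(4,3,2,1)$, and let $W_1,\dots,W_5$ correspond to the five partitions obtained from it by adding one box. Each of these five occurs once in $\fp^-\otimes W_0$. Let $\tilde\rho_i(Y)w$ be the projection of $Y\otimes w$ onto $W_i$.

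Any system $(y_i)$ defines a representation $\rho_\lambda$, with $\lambda=-10$, on $\bigoplus_{i=0}^5M_i\otimes W_i$ by $\rho^-=\sum y_i\otimes\tilde\rho_i$. The commutativity of $\fp^-$ imposes no condition, because $m=1$. Isomorphic systems give equivalent actions.

Conversely, by Lemma \ref{const} an equivalence has the form $T_0+T_1$, with $T_0$ an isomorphism of $\tilde K$-modules and $T_1$ of degree one. It intertwines the Casimir operators. Since $C_\lambda$ is a scalar here, the part of degree one of this relation is $T_0\rho^-=\rho'^-T_0$. So $T_0$ is an isomorphism of the two systems.
\end{proof}

\end{document}
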